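\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering,margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Generalized Petersen graphs and semigroups]{Two conjectures on generalized Petersen graphs and Cayley graphs of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized Petersen graph, Cayley graph, semigroup, monoid, weak endomorphism.}

\begin{document}

\begin{abstract}
A graph is a \emph{semigroup graph} (\emph{monoid graph}) if it underlies a Cayley graph of a semigroup (monoid). Garc\'ia-Marco and Knauer determined the generalized Petersen graphs that are monoid graphs with a generating connection set of size two. We remove the hypothesis that the set generates: exactly one further graph appears, the Desargues graph. This proves one of their conjectures.

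Moreover, we disprove their conjecture that every generalized Petersen graph is a semigroup graph: $G(7,2)$ is not, whatever the connection set. This also answers the question of Knauer and Puig i Surroca whether non-semigroup graphs exist at all. In fact, we show that almost all graphs are not semigroup graphs. On the other hand, a positive proportion of the generalized Petersen graphs are monoid graphs.
\end{abstract}

\maketitle

\section{Introduction}

For integers $0<k<n/2$, the \emph{generalized Petersen graph} $G(n,k)$ has \emph{outer vertices} $V_O=\{u_i \mid i\in\Z_n\}$, \emph{inner vertices} $V_I=\{v_i\mid i\in \Z_n\}$, and edges $u_iu_{i+1}$, $v_iv_{i+k}$ and $u_iv_i$. Edges of the last kind are \emph{spokes}. Deleting them leaves the \emph{outer rim} and $\gcd(n,k)$ \emph{inner rims}. The rotation $\alpha$ and the reflection $\beta$ are the automorphisms acting on subscripts by $i\mapsto i+1$ and $i\mapsto -i$. The automorphism groups of these graphs were found by Frucht, Graver, and Watkins~\cite{FGW}, and $G(n,k)$ is a Cayley graph of a group precisely when $k^2\equiv 1 \pmod n$, see~\cite{NS,Lov}.

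For a finite semigroup $S$ and a \emph{connection set} $C\subseteq S$, the Cayley graph $\Cay(S,C)$ has vertex set $S$ and arcs $(s,sc)$ for $s\in S$, $c\in C$. Ignoring loops, directions and multiplicities gives its \emph{underlying graph}. Graphs obtained in this way are \emph{semigroup graphs}, or \emph{monoid graphs} if $S$ is a monoid. Garc\'ia-Marco and Knauer~\cite{GK} asked which generalized Petersen graphs belong to these classes. Their characterization~\cite[Theorem 3.13]{GK} says that $G(n,k)$ underlies $\Cay(M,C)$ for a monoid $M=\langle C\rangle$ with $|C|=2$ if and only if $(n,k)=(5,2)$ or $k^2$ is congruent to $1$ or $\pm k$ modulo $n$. They made two conjectures on what happens beyond this setting.

The first~\cite[Conjecture 3.18]{GK} is that dropping the assumption $M=\langle C\rangle$ only adds the Desargues graph $G(10,3)$. They verified this when $\gcd(n,k)=1$ and when $n/\gcd(n,k)$ is odd. We prove it for all $n$ and $k$ (Theorem~\ref{thm:two}).

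The second~\cite[Conjecture 4.2]{GK} is that, with no restriction on $S$ and $C$, every generalized Petersen graph occurs. The smallest undecided graph was $G(7,2)$. For this graph, Vidal i Garcia~\cite{Vid} showed with computer assistance that the connection set of a monoid representation cannot contain an invertible element. More generally, Knauer and Puig i Surroca constructed non-monoid graphs and asked whether every graph is a semigroup graph~\cite[Question 6.3]{KP}, see also~\cite{KP2}. We prove that $G(7,2)$ is not a semigroup graph (Theorem~\ref{thm:72}), which refutes the conjecture and answers the question. The proof needs no computer. It rests on a description of the images of weak endomorphisms of $G(7,2)$ (Theorem~\ref{thm:small}). A separate, shorter argument shows that almost all graphs fail to be semigroup graphs (Theorem~\ref{thm:random}).

In the positive direction, the monoid representations in~\cite{GK} cover a set of pairs $(n,k)$ of density zero. We give a family of density $1/12$ (Theorem~\ref{thm:six}). Almost all of its members need a connection set of size three (Corollary~\ref{cor:three}), a behavior that in~\cite{GK} was known only for the dodecahedron.

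\section{Weak endomorphisms of $G(7,2)$}\label{sec:weak}

A \emph{weak endomorphism} of a graph is a self-map $\lambda$ of its vertex set that sends adjacent vertices to adjacent or equal ones. Its \emph{image} is the subgraph formed by the images of the vertices and of the edges that are not collapsed. In this section we describe these images for $\Gamma:=G(7,2)$.

We write $N(x)$ for the neighborhood of $x$, and we call $5$-cycles \emph{pentagons}. The first two facts below follow by inspection, and the third is from~\cite{FGW}.
\begin{itemize}
\item[(F1)] $\Gamma$ has girth $5$, and its pentagons are $Q_i=(u_{i-1},u_i,u_{i+1},v_{i+1},v_{i-1})$, $i\in\Z_7$. The pentagons $Q_i,Q_j$ meet in a single edge if $i-j\in\{\pm1,\pm2\}$ and are disjoint if $i-j=\pm3$. Inner edges lie on one pentagon and all other edges on two. Two edges with a common end lie on a common pentagon unless both are inner.
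\item[(F2)] $\Gamma$ has diameter $3$. The vertices at distance $3$ from $u_i$ are $u_{i\pm3},v_{i\pm3}$, and those at distance $3$ from $v_i$ are $u_{i\pm3},v_{i\pm1}$.
\item[(F3)] $\Aut(\Gamma)=\langle\alpha,\beta\rangle$ is dihedral of order $14$.
\end{itemize}

Call a graph \emph{small} if it is a tree of diameter at most $3$, or a pentagon with at most two leaves attached, where two leaves have to be attached to adjacent vertices. Observe that
\begin{itemize}
\item[($*$)] in a small graph, every path with four edges has three consecutive edges on a pentagon.
\end{itemize}

\begin{theorem}\label{thm:small}
The image of a non-bijective weak endomorphism of $\Gamma$ is small.
\end{theorem}

The main step of the proof is the following.

\begin{lemma}\label{lem:bridge}
Let $Y$ be the image of a weak endomorphism $\lambda$ of $\Gamma$. Every edge of $Y$ is a bridge of $Y$ or lies on a pentagon of $Y$.
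\end{lemma}
\begin{proof}
Let $f$ be an edge of $Y$ on no pentagon of $Y$, and orient it. For a walk $W$ in $\Gamma$, let $\omega(W)$ be the signed number of times that $\lambda(W)$ traverses $f$. A closed walk decomposes into cycles and back-and-forth steps. Since the girth is $5$, a closed walk $W$ satisfies $\omega(W)=0$ if its length is at most $5$, and $|\omega(W)|\leq1$ if its length is $7$.

Glue a disc to each pentagon of $\Gamma$. By (F1) we get a connected surface of Euler characteristic $14-21+7=0$ whose boundary is the inner rim, that is, a M\"obius strip. As $\omega$ vanishes on pentagons, it induces a homomorphism from the first homology group $\Z$ of the strip to $\Z$. The boundary is twice a generator, and its value lies in $\{0,\pm1\}$. Hence $\omega$ vanishes on all closed walks.

Consequently there is $\phi:V(\Gamma)\to\Z$ such that $\phi(y)-\phi(x)=\omega(W)$ for every walk $W$ from $x$ to $y$. If $\lambda(x)=\lambda(y)$, a shortest path from $x$ to $y$ is mapped to a closed walk of length at most $3$, so $\phi(x)=\phi(y)$. Thus $\phi$ descends to a function on $V(Y)$ that changes along $f$ and along no other edge. So $f$ is a bridge.
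\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $Y$ be the image of the non-bijective weak endomorphism $\lambda$. It has diameter at most $3$. If it contains at most one pentagon, it is small by Lemma~\ref{lem:bridge}. Suppose that it contains several. If they were pairwise disjoint, a bridge would separate two of them and the diameter would be at least $5$. So two of them meet.

We claim that $Y$ contains two pentagons with consecutive indices. Otherwise we may assume $Q_1,Q_3\subseteq Y$. The only path of length at most $3$ from $u_0$ to $u_4$ is $u_0u_6u_5u_4$, so $Y$ contains the outer rim. Lemma~\ref{lem:bridge}, applied to $u_6u_0$ and $u_4u_5$, shows that $Y$ contains one of $Q_6,Q_0$ and one of $Q_4,Q_5$. Each choice gives consecutive indices.

So assume $Q_0,Q_1\subseteq Y$. The only path of length at most $3$ from $v_6$ to $v_2$ is $v_6v_4v_2$. It therefore lies on a cycle of $Y$, and Lemma~\ref{lem:bridge} gives $Q_3,Q_5\subseteq Y$. Hence $Y$ has at least $12$ vertices.

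If $\lambda$ were injective on each pentagon, then by (F1) it would map each $u_i$ to an outer vertex and be injective on $N(u_i)$. It would then permute the outer rim and the spokes, and be bijective. So some pentagon $Q$ is mapped to a closed walk in a tree, which uses at most two edges. Since only nine vertices lie outside $Q$, the image of $Q$ is a path on three vertices, and these nine vertices have distinct images outside this path. The middle vertex of the path has at least two preimages on $Q$, and they have distinct neighbors outside $Q$. Thus it has degree at least $4$, a contradiction.
\end{proof}

We also need the weak endomorphisms that are locally bijective along a whole fiber.

\begin{lemma}\label{lem:fiber}
Let $\lambda$ be a non-bijective weak endomorphism of $\Gamma$ with image $Y$, let $x\in V(Y)$ and $X=\lambda^{-1}(x)$. Suppose that $\lambda(N(w))=N(x)$ for all $w\in X$, with neighborhoods taken in $\Gamma$. Then $Y$ consists of a pentagon $(x,y_1,y_2,y_3,y_4)$ and one leaf, attached to $x$. Moreover, up to rotating the labels of $\Gamma$ and reversing this pentagon, one of the following holds:
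\begin{itemize}
\item[(a)] $X=\{u_2,v_3,v_4,u_5\}$,
\item[(b)] $X=\{u_0,v_2,v_5\}$, and the preimages of $y_1,y_2,y_3,y_4$ are $\{u_1,u_2,v_3\}$, $\{u_3,v_1\}$, $\{u_4,v_6\}$, $\{u_5,u_6,v_4\}$, respectively.
\end{itemize}
\end{lemma}
\begin{proof}
The set $X$ is independent, and $x$ has degree $3$ in the small graph $Y$.

Suppose that $Y$ is a tree. Color each vertex outside $X$ by the component of $Y-x$ containing its image. Adjacent colored vertices have equal colors, and each vertex of $X$ sees all three colors. If $X\subseteq V_I$, only one color would occur. So let $u_0\in X$, with $u_1,u_6,v_0$ colored $1,2,3$. The path $u_1v_1v_6u_6$ meets $X$, and by symmetry we may assume $v_1\in X$. Then $v_6$ has color $2$ and $v_3$ has color $3$. If $u_2\in X$, its neighbors $v_2,u_3$ would both have color $3$. So $u_2$ has color $1$, and $v_2,u_3\in X$. This gives $v_4$ and $u_4$ color $2$. Now $u_5$ has two neighbors of color $2$ and $v_5$ has two of color $3$. Hence these adjacent vertices lie outside $X$ and have different colors, a contradiction.

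Thus $x$ lies on a pentagon $(x,y_1,\ldots,y_4)$ of $Y$ and carries a leaf $\ell$. Put $A=\lambda^{-1}(\ell)$. Then $X$ is the set of vertices outside $A$ with a neighbor in $A$, and the other two neighbors of each $w\in X$ are mapped one to $y_1$ and one to $y_4$. Note that $y_1,y_4$ are not adjacent. Some edge $pq$ is mapped onto $y_2y_3$, and all vertices of $A$ are at distance $3$ from both $p$ and $q$. By (F2), up to rotation there are four possibilities.

\emph{Case $A=\{u_0\}$.} Here $X=\{u_1,u_6,v_0\}$, and within $\{y_1,y_4\}$ we get
\[\lambda(u_2)\neq\lambda(v_1)=\lambda(v_6)\neq\lambda(u_5)=\lambda(v_5)\neq\lambda(v_2)=\lambda(u_2),\]
which is impossible.

\emph{Case $A=\{u_0,v_0\}$.} Here $X=\{u_1,u_6,v_2,v_5\}$, and $\lambda(u_2)\neq\lambda(v_1)=\lambda(v_3)$ within $\{y_1,y_4\}$. The common neighbor $u_3$ of $u_2$ and $v_3$ must be mapped to $x$, but $u_3\notin X$.

\emph{Case $A=\{u_3,u_4\}$.} This is (a). The only vertices that are neither in $X$ nor adjacent to it are $u_0,v_0$. So they are $p$ and $q$, and there is no second leaf.

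\emph{Case $A=\{v_0\}$.} Here $X=\{u_0,v_2,v_5\}$. Because of the edges $u_1u_2$ and $u_5u_6$, we may assume that $u_1,u_2,v_3$ go to $y_1$ and $u_6,u_5,v_4$ go to $y_4$. The paths $u_2u_3u_4u_5$ and $u_1v_1v_6u_6$ avoid $X$, so both are mapped onto $y_1y_2y_3y_4$. This is (b), and again there is no second leaf.
\end{proof}

\section{Cayley graphs}

This section has three parts. We first exhibit graphs without any semigroup representation, then construct new monoid representations, and finally settle the case of monoids with $|C|=2$.

Given $\Cay(S,C)$, write $x\to y$ if $y\in xC$ and $y\neq x$. From now on only such pairs are called \emph{arcs}, and $d^+(x)$ is the number of arcs leaving $x$. A vertex is \emph{reachable} from $x$ if it is the end of a directed walk, possibly trivial, starting at $x$. A set is \emph{closed} if no arc leaves it. Let $\lambda_s(x)=sx$, and call $s$ a \emph{unit} if $\lambda_s$ is bijective. We will constantly use the following standard consequences of associativity, compare~\cite[Lemma 3.2]{GK} and~\cite[Section 2]{KP}.
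\begin{itemize}
\item $\lambda_s$ maps $xC$ onto $sxC$. So it is a weak endomorphism of the underlying graph, it preserves the arcs that it does not collapse, and every arc $sx\to z$ \emph{lifts} to an arc $x\to y$ with $sy=z$. In particular, $d^+(sx)\leq d^+(x)$.
\item The set $sS$ is closed, contains $sC$, and induces the image of $\lambda_s$. We identify it with this subgraph.
\item A product is a unit if and only if both factors are. So the non-units form a closed set, which contains $sS$ for every non-unit $s$.
\end{itemize}

\subsection{Graphs that are not semigroup graphs}

\begin{theorem}\label{thm:72}
The generalized Petersen graph $G(7,2)$ is not a semigroup graph.
\end{theorem}

Since $G(7,3)\cong G(7,2)$ and all other $G(n,k)$ with $n\leq7$ are monoid graphs by~\cite[Theorem 3.13]{GK}, this is the unique smallest counterexample to~\cite[Conjecture 4.2]{GK}.

Until the end of the proof, suppose that $\Gamma=G(7,2)$ underlies $\Cay(S,C)$, and let $H$ be the set of units. By Theorem~\ref{thm:small}, $sS$ is small for every $s\notin H$.

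\begin{lemma}\label{lem:units}
If $H\neq\emptyset$, then there is $e\in H$ such that $\lambda_e={\rm id}$ and $ye=y$ whenever $y\in H$ or $d^+(y)\geq2$. Moreover, $x\mapsto\lambda_x$ embeds $H$ as a subgroup of $\Aut(\Gamma)$, the set $H$ lies in one rim, and $|H|\in\{1,2,7\}$.
\end{lemma}
\begin{proof}
A suitable power $e$ of a unit has $\lambda_e={\rm id}$, so $yeC=yC$ for all $y$. As the girth is $5$, distinct vertices cannot have two common out-neighbors. Hence $ye=y$ if $d^+(y)\geq 2$ or $d^+(ye)\geq2$ (one of $y,ye$ being an out-neighbor of the other would give a triangle). Since $\Gamma$ has more edges than vertices, some $y$ has $d^+(y)\geq2$, so $d^+(e)\geq d^+(ye)\geq2$. For $x\in H$ we get $d^+(xe)=d^+(e)\geq2$, and thus $x=\lambda_x(e)$. The rest follows from (F3).
\end{proof}

\begin{lemma}\label{lem:full}
Every vertex of out-degree $3$ is a unit.
\end{lemma}
\begin{proof}
Let $x\notin H$ have out-degree $3$, so that $N(x)\subseteq xS$. If $x\notin xS$, the three neighbors of $x$ are pairwise at distance $3$ in the small graph $xS$. In a tree this is impossible by parity. So they are two leaves and the opposite vertex of the pentagon. But then $x$ lies on a second pentagon sharing two edges with the first, contrary to (F1). Hence $x\in xS$.

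By lifting, each $w\in X:=\lambda_x^{-1}(x)$ has out-degree $3$ and satisfies $\lambda_x(N(w))=N(x)$. Thus Lemma~\ref{lem:fiber} applies. Since $x$ was arbitrary, it shows the following: for every non-unit $w$ of out-degree $3$, the set $wS$ consists of a pentagon through $w$ and the third neighbor of $w$. Being closed, it contains no other vertex of out-degree $3$. We now go through the two possibilities for $X$.

\emph{Case (a).} Both pentagons through $v_3$ contain another vertex of $X$, so $v_3\in H$. By Lemma~\ref{lem:units}, $u_2,u_5\notin H$. This forces $u_2S=Q_1\cup\{u_3\}$ and $u_5S=Q_6\cup\{u_4\}$. Both sets are closed, so the edge $u_3u_4$ carries no arc, a contradiction.

\emph{Case (b).} The pentagons $Q_1$ and $Q_6$ each contain two vertices of $X$. Suppose first that $v_2,v_5\notin H$. Then $v_2S=Q_3\cup\{v_0\}$ and $v_5S=Q_4\cup\{v_0\}$. The latter set is closed, so $v_1\to v_3$, and hence $y_2\to y_1$. Lifting this arc at $u_3$ gives $u_3\to u_2$ or $u_3\to v_3$. The first arc leaves $v_5S$ and the second leaves $v_2S$, a contradiction.

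So $H$ contains an inner vertex, and $u_0,u_2\notin H$. Then $u_0S=Q_0\cup\{v_0\}$, which gives $u_2\to u_1$, $v_3\to v_1$ and their mirror images under $\beta$. In particular $y_1\to y_2$ and $y_4\to y_3$. By symmetry we may assume $y_2\to y_3$. Lifting gives $u_1\to v_1\to v_6$ and $u_2\to u_3\to u_4$. By Lemma~\ref{lem:units} we have $u_2\in u_2S$, so the small graph $u_2S$ contains the path $v_6v_1u_1u_2u_3u_4$. By ($*$), applied to the last four edges, its pentagon is $Q_2$. Then $v_6$ and $u_4$ are leaves attached to the non-adjacent vertices $v_1$ and $u_3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reach}
Every vertex is reachable from a unit, and $|H|\in\{1,2\}$. If $d^+(y)=2$, then $y\in yS$. If moreover $H$ is a vertex or an edge, then $yS$ is the set of vertices reachable from~$y$.
\end{lemma}
\begin{proof}
Let $R$ be a strong component that no arc enters, and let $x\in R$. If $R$ induces a tree, all its edges carry arcs in both directions. Then $d^+(x)=3$, and $x\in H$ by Lemma~\ref{lem:full}. Otherwise $R$ contains a cycle, and $xS$ contains $R$ with all its neighbors. So $xS$ is not small, and again $x\in H$. This proves the first claim.

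If $|H|=7$, then $H$ is a rim and all rotations preserve arcs. So the other rim carries a directed $7$-cycle, which lies in $xS$ for each of its vertices $x$. This is impossible for a small graph.

If $d^+(y)=2$, then $y=ye\in yS$. If $H=\{e,h\}$ is an edge, then $\lambda_h$ swaps its ends, so $e\to h$. Hence, if $H$ is a vertex or an edge, every vertex is reachable from $e$. Applying $\lambda_y$ gives the last claim.
\end{proof}

\begin{lemma}\label{lem:fork}
If $y$ is a cut vertex of $sS$, then $z\to y$ for some $z\in sS$.
\end{lemma}
\begin{proof}
Suppose not. Split $sS-y$ into two non-empty parts with no edge between them. Let $A,A'$ be their preimages under $\lambda_s$, with $|A|\leq|A'|$, and let $X=\lambda_s^{-1}(y)$. By lifting, each vertex of $X$ has neighbors in both $A$ and $A'$. So each component of $X$ is a vertex or an edge, and sends at most two edges to $A$. No arc enters $X$, so each component contains a unit, and there are at most two components.

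Hence at most four edges leave $A$, so $A$ spans at least $(3|A|-4)/2$ edges. Also $|A|\leq6$. Graphs of girth at least $5$ on $3,4,5,6$ vertices have at most $2,3,5,6$ edges, respectively. So $A$ is a vertex or an edge. Its neighbors then give three independent vertices in $X$, a contradiction.
\end{proof}

We are ready to exclude the two remaining orders of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:72}]
\emph{Suppose that $H=\{e\}$.} Let $c_1,c_2,c_3$ be the neighbors of $e$, and consider the small graphs $Y_i=c_iS$. Let $y\neq e$. If $y$ has an in-neighbor other than $e$, that neighbor is reachable from some $c_i$, and $y\in Y_i$. Otherwise, by Lemma~\ref{lem:full}, $y$ is some $c_i$ and has out-degree $2$, so again $y\in Y_i$. Since the $Y_i$ are closed, they cover all $18$ edges of $\Gamma-e$.

Call a vertex of $\Gamma-e$ \emph{private} if it lies in only one $Y_i$, and \emph{shared} otherwise. The shared vertices form a closed set, and an arc with a shared tail lies in at least two of the $Y_i$. If there are $p$ private vertices, at most $2p$ arcs have a private tail. Therefore
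\[21\geq |E(Y_1)|+|E(Y_2)|+|E(Y_3)|\geq 2\cdot 18-2p.\]
So $p\geq8$, and some $Y_i$ has at least three private vertices.

A private vertex of $Y_i$ has degree $3$ in $Y_i$, or it has degree $2$ and is adjacent to $e$. A small tree has at most two non-leaves, so $Y_i$ contains a pentagon. By the girth, at most one vertex of this pentagon is adjacent to $e$. Thus we can label it $(y_0,\ldots,y_4)$ so that $y_0,y_1$ are private and carry leaves, and $y_2$ is shared. The leaf $\ell$ at $y_1$ is shared as well. Hence the out-neighbors of $y_1$ are $\ell$ and $y_2$. By Lemma~\ref{lem:reach}, $y_1S$ consists of $y_1$ and shared vertices of $Y_i$. So $y_1$ is a cut vertex of $y_1S$ that receives no arc from $y_1S$, contrary to Lemma~\ref{lem:fork}.

\medskip
\emph{Suppose that $H=\{e,h\}$.} After rotating the labels, $\lambda_h=\beta$. So $\beta$ preserves arcs and units, and its set of fixed points $\{u_0,v_0\}$ is closed. This gives
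\[u_1\to u_0,\qquad v_2\to v_0,\qquad v_5\to v_0,\qquad u_3\rightleftarrows u_4,\qquad v_1\rightleftarrows v_6.\]
Exactly one of $u_1,u_2,u_3,v_1,v_2,v_3$ is a unit. Put $B=V(Q_0)\cup\{v_0,v_3,v_4\}$. We claim:
\begin{itemize}
\item[(1)] if $u_3\notin H$, then $u_3S\subseteq\{u_2,u_3,u_4,u_5,v_3,v_4\}$,
\item[(2)] if $v_1\notin H$, then $v_1S\subseteq B$,
\item[(3)] if $u_2\notin H$, then $u_2\to u_1$ and $u_2\to u_3$ do not both hold,
\item[(4)] if $v_3\notin H$ and $v_3\to v_1$, then $d^+(v_3)=1$.
\end{itemize}
For (1) and (2), let $y\in\{u_3,v_1\}$ be a non-unit. Since $y\rightleftarrows hy$, the small graph $yS$ contains the edge $\{y,\beta(y)\}$ and is $\beta$-invariant. So it is a tree within distance $1$ of this edge, or its pentagon is $Q_0$. In the latter case $u_2,u_5$ cannot be leaves, as $u_1,u_6$ are not adjacent. Then $yS\subseteq B$ and $y=v_1$. If (3) or (4) failed, then $u_2S$ or $v_3S$ would contain one of the paths $u_0u_1u_2u_3u_4$, $v_6v_1v_3u_3u_4$, $v_6v_1v_3v_5v_0$, contrary to ($*$). This proves the claims.

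Recall that non-units have out-degree at most $2$. We distinguish two cases.

\emph{Case 1: $v_1$ or $v_3$ is a unit.} There is no arc $u_2\to u_1$: this follows from (3) if $u_2\to u_3$, and from (1) if $u_3\to u_2$. So the out-neighbors of $u_1$ are $u_0,u_2$, and $v_1\to u_1$. Since $u_2\notin B$, (2) shows that $H$ is the edge $\{v_1,v_6\}$. No arc from $u_1S$ enters $u_1$. By Lemma~\ref{lem:fork}, the path $u_0u_1u_2$ lies on a cycle of $u_1S$, which must be $Q_1$. The vertex $u_4$ has no neighbor on $Q_1$, so $u_4\notin u_1S$, and therefore $u_3\notin u_1S$. Hence $u_2\not\to u_3$ and $u_3\to u_2$, and (1) gives $u_2\not\to v_2$. Thus $d^+(u_2)=0$, and the vertex $v_2\in Q_1$ is not reachable from $u_1$. This contradicts Lemma~\ref{lem:reach}.

\emph{Case 2: $v_1,v_3\notin H$.} Every vertex reachable from $v_3$ lies in $B$: this follows from (2) if $v_1\to v_3$, and from (4) and (2) if $v_3\to v_1$. By symmetry the same holds for $v_4$. In particular, $u_3\to v_3$ and $v_2\to v_4$.

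If $v_2\in H$, the out-neighbors of $u_3$ are $u_4,v_3$, so $u_2\to u_3$. By (1) we have $v_3\not\to v_1$. So the out-neighbors of $v_1$ are $v_3,v_6$, and those of $u_1$ are $v_1,u_0$. Hence $u_2\to u_1$, contrary to (3).

Thus $v_2\notin H$, its out-neighbors are $v_0,v_4$, and $u_2\to v_2$. If $u_1\in H$, then $u_2\to u_3$ as before. So $u_2S$ contains $Q_3$, $v_0$ and $v_3$. It is not small, since $v_2$ and $u_3$ are not adjacent, a contradiction.

It remains that $u_2\in H$ or $H=\{u_3,u_4\}$. In both cases $u_2\notin v_2S$; in the second one because $v_2S\subseteq\{v_2\}\cup B$ by Lemma~\ref{lem:reach}. So no arc from $v_2S$ enters $v_2$. But $v_0v_2v_4$ lies on no pentagon, so $v_2$ is a cut vertex of $v_2S$. This contradicts Lemma~\ref{lem:fork} and completes the proof.
\end{proof}

Outside the generalized Petersen family, the behavior of $G(7,2)$ is typical. The first half of the next proof adapts the usual argument that random graphs are rigid, see~\cite{HN}. Expansion was used in~\cite{KP} to obtain non-monoid graphs.

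\begin{theorem}\label{thm:random}
The proportion of semigroup graphs among the graphs on $N$ labeled vertices tends to $0$ as $N\to\infty$.
\end{theorem}
\begin{proof}
Let $t=\lceil\sqrt N\rceil$. With probability tending to $1$, a uniformly random graph has the following properties.
\begin{itemize}
\item[(i)] Between any two disjoint sets of size at least $N/100$ there are an edge and a non-edge.
\item[(ii)] Every set of $m\geq N/6$ vertices spans at least $m^2/5$ edges.
\item[(iii)] For $w\neq w'$, at least $N/5$ neighbors of $w$ are neither equal nor adjacent to $w'$.
\item[(iv)] There are no $2t$ distinct vertices $z_1,z_1',\ldots,z_t,z_t'$ such that $z_i'z_j'$ is an edge whenever $z_iz_j$ is.
\end{itemize}
Indeed, (i)--(iii) follow from Chernoff's inequality and a union bound, and (iv) fails with probability at most $N^{2t}(3/4)^{t(t-1)/2}$. Suppose that $N$ is large and that such a graph underlies $\Cay(S,C)$.

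Let $L=\{s\in S\mid\lambda_s={\rm id}\}$. Each $s\in L$ is adjacent to all of $C\setminus\{s\}$, and $|C|\geq N/5$ by (ii). So $|L|<N/100$ by (i).

Let $s\notin L$. Applying (iii) with $w'=sw\neq w$ shows that $\lambda_s$ moves at least $N/5$ vertices. Let $W$ be the union of a maximal family of disjoint two-element sets $\{z,sz\}$. By (iv), $|W|<2t$. By maximality, each moved vertex is mapped into $W\cup sW$. Hence $|sS|\leq 4N/5+4t$.

Choose $s\notin L$ with $|sS|$ maximum, and let $U=S\setminus(sS\cup L)$. Then $|U|\geq N/6$. By (ii), some $x\in U$ has at least $N/30$ out-neighbors in $U$. By the choice of $s$,
\[|sS\setminus xS|\geq|xS\setminus sS|\geq N/30.\]
As $sS$ and $xS$ are closed, no edge joins these two differences. This contradicts (i).
\end{proof}

\subsection{Positive results}
Like~\cite[Theorem 3.11]{GK}, the next construction is built on a left-zero band. The neutral element is treated separately, as in~\cite[Theorem 3.2]{KP}.

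\begin{theorem}\label{thm:six}
If $6$ divides $n$ and $k$ is odd, then $G(n,k)$ is a monoid graph $\Cay(M,C)$ with $|C|=3$.
\end{theorem}
\begin{proof}
The graph is bipartite. Let $X$ be the side containing $e:=u_0$, and $Y$ the other side. Define a coloring by $\chi(u_i)=\chi(v_i)=i \bmod 3$. The colors of the three neighbors of any $x\in X$ sum to $0$ in $\Z_3$. So they are all distinct, in which case we call $x$ \emph{rainbow}, or all equal to $\chi(x)$. Name the neighbors of each $x\in X$ as $x_0,x_1,x_2$, with $\chi(x_j)=j$ if $x$ is rainbow. Note that $e$ is rainbow.

Let $P=\{1,\ell_0,\ell_1,\ell_2\}$ be the monoid with $\ell_i\ell_j=\ell_i$. It acts from the right on $M:=X\cup Y$ by $x\ell_j=x_j$ for $x\in X$ and $y\ell_j=y$ for $y\in Y$. Put $\pi(z)=1$ if $z$ is a rainbow vertex of $X$, and $\pi(z)=\ell_{\chi(z)}$ otherwise. Then $\pi(zp)=\pi(z)p$ for all $z\in M$ and $p\in P$. Define
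\[e*z=z,\qquad w*z=w\,\pi(z)\quad\text{for } w\neq e.\]
Then $e$ is neutral, $\pi(w*z)=\pi(w)\pi(z)$, and $w*z\neq e$ for $w\neq e$. So for $w\neq e$ we have $(w*z)*z'=w\,\pi(z)\pi(z')=w*(z*z')$, and $M$ is a monoid. For $C=\{e_0,e_1,e_2\}$ we get $x*C=N(x)$ for $x\in X$ and $y*C=\{y\}$ for $y\in Y$, as required.
\end{proof}

\subsection{Monoid graphs with a connection set of size two}
We now prove~\cite[Conjecture 3.18]{GK}.

\begin{theorem}\label{thm:two}
There are a monoid $M$ and a two-element set $C\subseteq M$ such that $G(n,k)$ underlies $\Cay(M,C)$ if and only if at least one of these conditions is satisfied:
\begin{itemize}
\item[(a)] $(n,k)\in\{(5,2),(10,3)\}$,
\item[(b)] $k^2\equiv1\pmod n$,
\item[(c)] $k^2\equiv\pm k\pmod n$.
\end{itemize}
\end{theorem}

We start from the following reduction of Garc\'ia-Marco and Knauer, which does not assume that $C$ generates $M$.

\begin{lemma}[{\cite[Lemma 3.17]{GK}}]\label{lem:GK}
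Suppose that $G(n,k)$ underlies $\Cay(M,C)$ for a monoid $M$ with $|C|=2$, and that none of (a), (b), (c) holds. Then $\gcd(n,k)>1$ and, for a suitable labeling of the vertices, $\lambda_g=\alpha^{k}$ or $\lambda_g=\alpha^{-k}$ for some $g\in C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
$(\Longleftarrow)$ This is~\cite[Proposition 3.8]{GK} for $G(10,3)$ and~\cite[Theorem 3.13]{GK} for the other graphs.

$(\Longrightarrow)$ We show that the situation of Lemma~\ref{lem:GK} never occurs. Let $C=\{g,h\}$, let $e$ be the neutral element, and put $d=\gcd(n,k)>1$. Then $3\leq n/d<n$. The vertex $g=\alpha^{\pm k}(e)$ is adjacent to $e$ and $1<k<n/2$, so $e$ is inner. We may assume $e=v_0$ and $\lambda_g=\alpha^k$. Then $g^j=v_{jk}$, and $g$ has order $n/d$.

If $h$ were invertible, then by connectivity $M$ would be a group, and (b) would hold by~\cite{NS}. So no $x$ satisfies $xh=e$, and the spoke at $e$ forces $h=u_0$.

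For $c\in C$ put $\rho_c(x)=xc$. This map commutes with $\lambda_g=\alpha^k$. So if it moves some vertex along an inner edge, it rotates the whole inner rim of that vertex by one step. The only cycle of $G(n,k)$ without inner edges is the outer rim. Consequently, \emph{every cycle of the map $\rho_c$ of length at least $3$ is a rim}.

The permutation $\rho_g$ has order $n/d<n$, so the outer rim is not one of its cycles. Therefore $xg^2=x$ for all $x\in V_O$. In particular $hg^2=h$, that is,
\begin{equation}\label{eq:fold}
\lambda_h\circ\alpha^{2k}=\lambda_h .
\end{equation}
Since $\alpha^{2k}$ preserves each rim and has no fixed point, \emph{$\lambda_h$ is not injective on any rim}.

If $\rho_h$ had a cycle of length at least $3$, the sequence $h,h^2,\ldots$ would have eventual period at least $3$. Its periodic part would be a rim permuted by $\lambda_h$, which we have just excluded. So $\rho_h$ uses no inner edge, and $\rho_g$ rotates every inner rim. It follows that $V_O=\{x\mid xg^2=x\}$, and $hg^2=h$ gives $Mh\subseteq V_O$. The spokes can now only arise as
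\[v_ih=u_i\qquad (i\in\Z_n).\]
In particular $V_O=Mh$, so every left multiplication maps $V_O$ into itself.

Fix $i$, and let $\varepsilon\in\{\pm1\}$ satisfy $v_ig=v_{i+\varepsilon k}$. Then
\[\lambda_{v_i}(u_{jk})=v_ig^jh=u_{i+\varepsilon jk}\qquad\text{for all } j.\]
So $\lambda_{v_i}(u_t)=u_{i+\varepsilon t}$ whenever $d$ divides $t$. As $d<n/2$, two vertices at distance $d$ on the outer rim are joined by just one walk of length at most $d$ within that rim. Hence $\lambda_{v_i}(u_t)=u_{i+\varepsilon t}$ for all $t$.

The maps $\lambda_{v_i}$ thus generate a transitive permutation group on $V_O$, and this group commutes with $\rho_h$. The non-empty set $V_Oh$ is invariant under it, so $V_Oh=V_O$. Therefore $\rho_g$ and $\rho_h$ both permute $V_O$. They generate a transitive group, because the outer rim is connected. The non-empty set $hV_O\subseteq V_O$ is invariant under both, so $hV_O=V_O$. Thus $\lambda_h$ is injective on the outer rim, contrary to~\eqref{eq:fold}.
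\end{proof}

\begin{corollary}\label{cor:three}
Among the pairs $(n,k)$ with $0<k<n/2$ and $n\leq N$, a proportion of at least $1/12-o(1)$ give monoid graphs that have no monoid representation with $|C|\leq2$.
\end{corollary}
\begin{proof}
There are $(1+o(1))N^2/4$ pairs, and Theorem~\ref{thm:six} covers a proportion $1/12+o(1)$ of them. A connection set of size one gives too few edges. If $k\geq 2$, conditions (b) and (c) of Theorem~\ref{thm:two} require $n$ to divide one of the positive integers $k^2-1$, $k^2\pm k$. By the divisor bound, that theorem allows only $N^{1+o(1)}$ pairs.
\end{proof}

\section{Conclusions}
For monoids with a connection set of size two, the classification of generalized Petersen graphs is now complete. For arbitrary connection sets we have shown that some generalized Petersen graph has no representation, and that a positive proportion of them have one, but we have no full classification. The proof of Theorem~\ref{thm:72} depends on the small diameter of $G(7,2)$, and that of Theorem~\ref{thm:random} on density. Neither settles the following.

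\begin{question}
Are there infinitely many generalized Petersen graphs that are not semigroup graphs? Is there one that is a semigroup graph but not a monoid graph?
\end{question}

\begin{question}
Is $14$ the least order of a graph that is not a semigroup graph?
\end{question}

\end{document}
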